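\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bmu}{{\bm u}}
\newcommand{\bmv}{{\bm v}}
\newcommand{\bmx}{{\bm x}}
\newcommand{\bmy}{{\bm y}}
\newcommand{\bmz}{{\bm z}}
\newcommand{\tu}{\tilde{\bm u}}
\newcommand{\tv}{\tilde{\bm v}}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Invertibility of random $d$-regular directed graphs by duality}
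\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $d\geq 3$ and a prime $p$ that does not divide $d$. Huang proved that the adjacency matrix $A$ of a random $d$-regular directed graph on $n$ vertices has on average $1+\oo(1)$ nonzero null vectors over $\bF_p$, and deduced that
\begin{align*}
\bP(\det A\equiv 0 \bmod p)\leq \frac{1+\oo(1)}{p-1},\qquad \bP(\det A=0)=\oo(1).
\end{align*}
We give a short elementary proof, which also determines the order $n^{2-d}$ of the error in this average. The main term comes from an exact identity between the kernels of $A$ and of its transpose, so no limit theorem or rate function is needed. The remainder is bounded using a union bound, Parseval's identity and random transpositions.
\end{abstract}

\section{Introduction}
A basic question about a discrete random matrix is how likely it is to be singular. For independent Bernoulli entries, Koml\'os \cite{Kom} showed that this probability tends to zero. Kahn, Koml\'os and Szemer\'edi \cite{KKS} showed that it decays exponentially, and Tikhomirov \cite{Tik} found the rate $(1/2+\oo(1))^n$.

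In the adjacency matrix of a random $d$-regular directed graph, the entries are tied together by the row and column sums. Invertibility with high probability was obtained by Cook \cite{Cook} for $\min(d,n-d)\geq C\ln^2n$, and by Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY} for degrees that tend to infinity arbitrarily slowly.

The problem for constant $d\geq 3$ was raised by Vu \cite{Vu} and Frieze \cite{Fri}, and Huang \cite{H1} solved its directed version by counting null vectors over $\bF_p$. M\'esz\'aros \cite{Mes} proved a mixing theorem over all finite abelian groups, for sums of random permutations or perfect matchings. It gives the same count in the permutation model, and it is an input to the work of Nguyen and Wood \cite{NW} on cokernels and of He and Huang \cite{HH} on the oriented Kesten--McKay law. Polynomial bounds on the singularity probability were derived by Huang \cite{H2} and by Nguyen and Pan \cite{NP}, who let $p$ grow with $n$. For undirected graphs, Lei \cite{Lei} has recently obtained a full asymptotic expansion of this probability.

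The proofs in \cite{H1,H2,Mes,NP} share one plan. The main term is carried by the vectors $\bmv$ in which all residues are about equally frequent, and for these one evaluates $\bP(A\bmv=\bm0)$ up to a factor $1+\oo(1)$. This is done by a multidimensional local central limit theorem in \cite{H1,H2,NP}, and by comparing sums over the lattice points of parallel affine spaces in \cite{Mes}. The other vectors require a separate large deviation analysis. In this paper we avoid both steps. We write the size of the kernel as a character sum over pairs $(\bmu,\bmv)$, in which $A$ and $A^t$ play the same role. The pairs with $\bmv=\bm0$ contribute exactly $1$, which accounts for the zero vector. The pairs with $\bmu=\bm0$ also contribute exactly $1$, and this is Huang's main term. What remains needs only crude upper bounds. We use neither Stirling's formula nor entropy, and we quote nothing beyond the orthogonality of characters.

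\noindent\textbf{Attribution.} The three theorems below, apart from the error term in the first, are due to Huang \cite{H1}. So are the idea of working modulo $p$ and the deduction of the last two theorems from the first. Our tools are classical. Evaluating a character sum in two orders is the mechanism behind the MacWilliams identities, and \eqref{e:kraw} is the usual bound on a Krawtchouk polynomial by its norm; see \cite[Chapter 5]{MS} and \cite{DG} for these polynomials. The union bound for small supports goes back to Gallager \cite{Gal}, and versions of it appear in \cite{LLTTY,H1,Lei}. Almost constant vectors are treated separately in \cite{LLTTY}, and independent switchings are used in \cite{Cook}. Bounds of the type of Proposition \ref{p:switch} for general permutation sums were proved by Roos \cite{Roos}; see also \cite{DNPTV}. Our contribution is the combination of Propositions \ref{p:dual} and \ref{p:parseval} in place of the local limit theorem and the rate function, which we have not seen elsewhere.

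\subsection{Main results}

As in \cite{H1}, the graph is drawn from the configuration model of Bollob\'as \cite{Bol}:
\begin{enumerate}
\item Split the set of points $\{1,2,\dots,dn\}$ into fibers $F_1,F_2,\dots,F_n$ of size $d$.
\item Let $\cP$ be a uniformly random permutation of the points.
\item Draw one edge from $k$ to $\ell$ for each $i\in F_k$ with $\cP(i)\in F_\ell$.
\end{enumerate}
The $(dn)!$ outcomes form a multiset $\mathsf M_{n,d}$ of directed graphs. For $\cG\in\mathsf M_{n,d}$, the entry $A_{k\ell}$ of $A=A(\cG)$ counts the edges from $k$ to $\ell$, so every row and column of $A$ has sum $d$. Kernels are always taken over $\bF_p$. Throughout, $n$ is large, and implicit constants may depend on $d$ and $p$.

\begin{theorem}\label{t:count}
Fix $d\geq3$ and a prime $p\nmid d$. Then over $\bF_p$,
\begin{align}\label{e:count}
\sum_{\bmv\in\bF_p^n\setminus\{\bm0\}}|\{\cG\in\mathsf M_{n,d}:A(\cG)\bmv=\bm0\}|=\left(1+\OO(n^{2-d})\right)|\mathsf M_{n,d}|.
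\end{align}
Equivalently, $\bE|\ker A|=2+\OO(n^{2-d})$.
\end{theorem}

This is \cite[Theorem 1.1]{H1}, where the error is stated as $\oo(1)$ and the proof gives $\OO((\ln n)^{3/2}/\sqrt n)$. A nontrivial kernel contains a line, and then $|\ker A|-1\geq p-1$. Markov's inequality therefore gives the following bound.

\begin{theorem}\label{t:Fp}
Fix $d\geq3$ and a prime $p\nmid d$. Then
\begin{align*}
\bP(\text{$A$ is singular over $\bF_p$})\leq\frac{1+\OO(n^{2-d})}{p-1}.
\end{align*}
\end{theorem}

If the integer $\det A$ vanishes, it vanishes modulo every prime. Hence $\limsup_n\bP(\det A=0)\leq 1/(p-1)$ for every prime $p>d$, and we may let $p$ tend to infinity.

\begin{theorem}\label{t:R}
Fix $d\geq 3$. Then as $n\to\infty$,
\begin{align*}
\bP(\text{$A$ is singular over $\bR$})=\oo(1).
\end{align*}
\end{theorem}

\begin{remark}
As observed in \cite{H1}, conditioning and contiguity carry Theorem \ref{t:R} over to uniform simple $d$-regular directed graphs and to sums of $d$ independent uniform permutation matrices.
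\end{remark}

\section{Character Sum Interpretation}
This section expresses $\bE|\ker A|$ through a sum that treats rows and columns alike. For $\bmv\in\bF_p^n$, let $\tv\in\bF_p^{dn}$ be the vector that equals $v_k$ on the fiber $F_k$, for each $k$. By the definition of $A$,
\begin{align}\label{e:lift}
(A\bmv)_k=\sum_{i\in F_k}\tilde v_{\cP(i)},\qquad \bmu^tA\bmv=\sum_{i=1}^{dn}\tilde u_i\tilde v_{\cP(i)}.
\end{align}
Let $\omega=e^{2\pi\mathrm i/p}$, and define
\begin{align}\label{e:phi}
\phi(\bmx,\bmy)=\bE\left[\omega^{\sum_i x_iy_{\cP(i)}}\right],\qquad \bmx,\bmy\in\bF_p^{dn},
\end{align}
so that $\bE[\omega^{\bmu^tA\bmv}]=\phi(\tu,\tv)$.

\begin{proposition}\label{p:dual}
For any partition of $\bF_p^n$ into two sets $\cC$ and $\cN$,
\begin{align}\label{e:dual}
\Big|\,\bE|\ker A|-2\,\bE|\cC\cap\ker A|\,\Big|\leq \frac{|\cC|^2}{p^n}+\frac1{p^n}\sum_{\bmu,\bmv\in\cN}|\phi(\tu,\tv)|.
\end{align}
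\end{proposition}

\begin{proof}
By the orthogonality of characters,
\begin{align*}
\frac1{p^n}\sum_{\bmu\in\bF_p^n}\omega^{\bmu^tA\bmv}=\bm1(A\bmv=\bm0),\qquad
\frac1{p^n}\sum_{\bmv\in\bF_p^n}\omega^{\bmu^tA\bmv}=\bm1(A^t\bmu=\bm0).
\end{align*}
Multiply the identity
\begin{align*}
1=\bm1(\bmv\in\cC)+\bm1(\bmu\in\cC)-\bm1(\bmu,\bmv\in\cC)+\bm1(\bmu,\bmv\in\cN)
\end{align*}
by $p^{-n}\omega^{\bmu^tA\bmv}$ and sum over all $\bmu$ and $\bmv$. The result is
\begin{align*}
|\ker A|=|\cC\cap\ker A|+|\cC\cap\ker A^t|-\frac1{p^n}\sum_{\bmu,\bmv\in\cC}\omega^{\bmu^tA\bmv}+\frac1{p^n}\sum_{\bmu,\bmv\in\cN}\omega^{\bmu^tA\bmv}.
\end{align*}
Replacing $\cP$ by $\cP^{-1}$ turns $A$ into $A^t$, so the two matrices have the same law. Taking expectations gives \eqref{e:dual}.
\end{proof}

\section{Proof of Theorem \ref{t:count}}
Put $L=\lceil n^{2/3}\rceil$. We apply Proposition \ref{p:dual} to the following two classes:
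\begin{enumerate}
\item (Almost constant) $\cC$ consists of the vectors in $\bF_p^n$ that take some value at least $n-L$ times.
\item (Far from constant) $\cN$ consists of all other vectors.
\end{enumerate}
A vector in $\cC$ is described by one value, $L$ positions and the entries at those positions. Thus $|\cC|\leq p(np)^L=e^{\oo(n)}$, and the term $|\cC|^2/p^n$ in \eqref{e:dual} is exponentially small. Proposition \ref{p:sparse} below gives $\bE|\cC\cap\ker A|=1+\OO(n^{2-d})$, and Proposition \ref{p:far} shows that the last term in \eqref{e:dual} decays faster than any power of $n$. Together they yield $\bE|\ker A|=2+\OO(n^{2-d})$, which is Theorem \ref{t:count}.

\subsection{Small support estimate}
We begin with the almost constant vectors. This is the only place where $p\nmid d$ is used.

\begin{proposition}\label{p:sparse}
Fix $d\geq3$ and a prime $p\nmid d$. Then $\bE|\cC\cap\ker A|=1+\OO(n^{2-d})$.
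\end{proposition}

\begin{proof}
Let $\bmv$ have exactly $m\leq L$ entries different from $c\in\bF_p$. Then
\begin{align*}
T=\{i:\tilde v_{\cP(i)}\neq c\}
\end{align*}
is a uniformly random set of $dm$ points. As $dm<n$, some fiber $F_k$ misses $T$, and $(A\bmv)_k=dc$ by \eqref{e:lift}. So $A\bmv=\bm0$ forces $c=0$, which we now assume. The case $m=0$ is the zero vector, and contributes $1$. The case $m=1$ contributes nothing, because the entries of $A\bmv$ add up to $d\sum_kv_k\neq0$.

Let $2\leq m\leq L$. If $A\bmv=\bm0$, then by \eqref{e:lift} no fiber meets $T$ in exactly one point, so $T$ is covered by $h=\lfloor dm/2\rfloor$ fibers. Any given $h$ fibers cover $T$ with probability at most $(h/n)^{dm}$. Using $\binom nh\leq(en/h)^h$, we get
\begin{align*}
\bP(A\bmv=\bm0)\leq\binom nh\left(\frac hn\right)^{dm}\leq e^h\left(\frac hn\right)^{dm-h}\leq\left(\frac{edm}{2n}\right)^{dm/2}.
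\end{align*}
At most $(epn/m)^m$ vectors have exactly $m$ nonzero entries. Therefore, with $C_d=e(ed/2)^{d/2}$,
\begin{align}\label{e:sparse}
0\leq\bE|\cC\cap\ker A|-1\leq\sum_{m=2}^L\left(C_d\,p\left(\frac mn\right)^{(d-2)/2}\right)^m.
\end{align}
Each term with $2\leq m\leq5$ is $\OO(n^{2-d})$. The other terms add up to at most $\sum_{m\geq6}q^m$, where $q=C_d\,p(L/n)^{(d-2)/2}=\OO(n^{-(d-2)/6})$. This sum is also $\OO(n^{2-d})$.
\end{proof}

\subsection{Character sum estimate}
It remains to treat the pairs in which both vectors are far from constant.

\begin{proposition}\label{p:far}
For $d\geq3$ and any prime $p$,
\begin{align}\label{e:far}
\frac1{p^n}\sum_{\bmu,\bmv\in\cN}|\phi(\tu,\tv)|\leq(n+1)^{2p}\exp\left\{-\frac{n^{1/3}}{3p^2}\right\}.
\end{align}
\end{proposition}

For a vector $\bmx$ of any length, let $\cS(\bmx)$ be the set of vectors obtained by rearranging its entries. Since $\cP$ is uniform, $\phi(\bmx,\bmy)$ depends only on $\cS(\bmx)$ and $\cS(\bmy)$. We will group the terms of \eqref{e:far} accordingly and write $|\phi|=|\phi|^{2/d}|\phi|^{1-2/d}$. The next two propositions show that the first factor pays for the size of a group, and that the second is small.

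\begin{proposition}\label{p:parseval}
For all $\bmu,\bmv\in\bF_p^n$,
\begin{align*}
|\cS(\bmu)|\,|\cS(\bmv)|\,|\phi(\tu,\tv)|^{2/d}\leq p^n.
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{e:phi}, $\phi(\bmx,\tv)$ is the average of $\omega^{\langle\bmx,\bmz\rangle}$ over $\bmz\in\cS(\tv)$. It takes the same value at every $\bmx\in\cS(\tu)$, so Parseval's identity gives
\begin{align}\label{e:kraw}
|\cS(\tu)|\,|\phi(\tu,\tv)|^2\leq\sum_{\bmx\in\bF_p^{dn}}|\phi(\bmx,\tv)|^2=\frac{p^{dn}}{|\cS(\tv)|}.
\end{align}
Concatenating any $d$ rearrangements of $\bmu$ produces a rearrangement of $\tu$. Hence $|\cS(\tu)|\geq|\cS(\bmu)|^d$, and likewise $|\cS(\tv)|\geq|\cS(\bmv)|^d$. Insert these bounds in \eqref{e:kraw} and take $d$-th roots.
\end{proof}

\begin{proposition}\label{p:switch}
For $d\geq 3$ and all $\bmu,\bmv\in\cN$,
\begin{align*}
|\phi(\tu,\tv)|\leq\exp\{-n^{1/3}/p^2\}.
\end{align*}
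\end{proposition}

\begin{proof}
Write $\bmx=\tu$ and $\bmy=\tv$. For every $c\in\bF_p$, each of these vectors has more than $dL$ entries different from $c$. In particular, $\bmx$ stays nonconstant after the deletion of any $2L$ entries. We can thus greedily choose disjoint pairs of points $\{i_1,j_1\},\dots,\{i_L,j_L\}$ with $x_{i_s}\neq x_{j_s}$.

Independently for each $s$, exchange the values $\cP(i_s)$ and $\cP(j_s)$ with probability $1/2$. The resulting permutation is still uniform. The $s$-th exchange subtracts
\begin{align*}
\Delta_s=(x_{i_s}-x_{j_s})(y_{\cP(i_s)}-y_{\cP(j_s)})
\end{align*}
from the exponent in \eqref{e:phi}. Averaging over the exchanges first, we find
\begin{align}\label{e:product}
|\phi(\bmx,\bmy)|\leq\bE\prod_{s=1}^L\left|\frac{1+\omega^{-\Delta_s}}2\right|.
\end{align}
Every factor is at most $1$. If $\Delta_s\neq0$, the $s$-th factor is at most $\cos(\pi/p)\leq1-4/p^2$.

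Reveal $\cP(i_1),\cP(j_1),\cP(i_2),\cP(j_2),\dots$ in this order. Given the values before it, $\cP(j_s)$ is uniform on the unused points. Fewer than $2L$ points have been used, so at least $(d-2)L$ unused points carry an entry of $\bmy$ different from $y_{\cP(i_s)}$. Hence $\Delta_s\neq0$ with conditional probability at least $(d-2)L/(dn)\geq L/(3n)$, and the $s$-th factor in \eqref{e:product} has conditional expectation at most $1-L/(p^2n)$. It follows that
\begin{align*}
|\phi(\bmx,\bmy)|\leq\left(1-\frac L{p^2n}\right)^L\leq\exp\left\{-\frac{L^2}{p^2n}\right\},
\end{align*}
and $L^2/n\geq n^{1/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:far}]
A class $\cS(\bmu)$ is determined by the multiplicities of the $p$ residues, so $\cN$ is a disjoint union of at most $(n+1)^p$ classes. By Propositions \ref{p:parseval} and \ref{p:switch}, the contribution of one pair of classes to the left side of \eqref{e:far} is
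\begin{align*}
\frac{|\cS(\bmu)|\,|\cS(\bmv)|}{p^n}\,|\phi(\tu,\tv)|\leq|\phi(\tu,\tv)|^{1-2/d}\leq\exp\left\{-\frac{n^{1/3}}{3p^2}\right\},
\end{align*}
because $1-2/d\geq1/3$. Summing over the pairs of classes proves \eqref{e:far}, and completes the proof of Theorem \ref{t:count}.
\end{proof}

\begin{remark}
The order of the error in \eqref{e:count} cannot be improved. We have shown that the relative error is twice the expected number of nonzero null vectors in $\cC$, up to a term smaller than any power of $n$. Let $k<\ell$. With probability $1-\oo(1)$ the points of $\cP^{-1}(F_k)$ lie in $d$ distinct fibers. Given these points, $\cP^{-1}(F_\ell)$ has one point in each of the same fibers with probability at least $(dn)^{-d}$, and then columns $k$ and $\ell$ of $A$ agree. So the $\binom n2$ differences $\bm e_k-\bm e_\ell$ of standard basis vectors already contribute a positive multiple of $n^{2-d}$.
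\end{remark}

\begin{remark}
The bounds $|\cC|\leq p(np)^L$, \eqref{e:sparse} and \eqref{e:far} are explicit in $p$, and they give $\bE|\ker A|=2+\oo(1)$ uniformly over primes $p\leq n^{1/10}$ with $p\nmid d$. By Bertrand's postulate, the probability in Theorem \ref{t:R} is therefore $\OO(n^{-1/10})$. The longer arguments of \cite{H2,NP} give better exponents.
\end{remark}

\end{document}
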